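\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{On the spectra of irregular directed graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the spectral measure of large random graphs built from directed cycles, with fluctuating degrees and mixed cycle lengths. For regular graphs the cavity method gives a support bounded by a hypotrochoid. We prove that when all degrees occur, as in the Poisson ensemble, the support is the whole complex plane, and we determine all the atoms. For cycles of one length $\ell\geq3$ they are the algebraic integers $\lambda$ such that no conjugate of $\lambda^\ell$ is a negative real number. For a mixture of triangles and squares they are all the algebraic integers. Every nonzero atom carries an extensive number of Jordan blocks of each size. For every degree distribution with finite variance, the measure has a continuous part if and only if the graph is supercritical.
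\end{abstract}

\maketitle

\section{Introduction}

The stability and the relaxation of a linear process on a network are governed by the eigenvalues of a matrix attached to it. Empirical networks are often directed, contain many short feedback loops, and have degrees that vary from vertex to vertex. It is therefore useful to have a model with all three features whose spectrum can be analysed exactly.

Directed Husimi graphs, obtained by gluing directed cycles at random, are such a model. Boll\'e, Metz and Neri \cite{BMN} (see also \cite{MNB}) derived resolvent equations for them with the cavity method, and solved these equations for regular graphs. They found that the support of the spectrum is bounded by a hypotrochoid for cycles of length three or four, and conjectured the same for every length. Aceituno, Rogers and Schomerus \cite{ARS} extended the cavity calculation to every length. The corresponding operators are sums of free unitaries of finite order, whose spectra had been studied by Lehner \cite{Lehner}. Irregular graphs with cycles have been treated by the cavity method in the undirected case \cite{BMN,PPM}.

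Rigorous work has concentrated on graphs without short cycles. For undirected Erd\H{o}s--R\'enyi graphs, Salez \cite{Salez} proved that the atoms of the limiting spectrum are the totally real algebraic integers. Bordenave, Sen and Vir\'ag \cite{BSV} proved that a continuous part appears exactly at the percolation threshold. For directed graphs, the eigenvalue distribution converges in the Erd\H{o}s--R\'enyi ensemble \cite{SSS} and in the regular ensemble \cite{HH}. In the supercritical Erd\H{o}s--R\'enyi case the limit is rotation invariant, and the outer radius of its support is the square root of the mean degree \cite{CZ}. In particular it has no atom away from the origin. We know of no comparable results for irregular directed graphs with cycles.

In this work we extend the exact analysis of directed Husimi graphs from the regular ensemble to irregular ensembles, and we allow several cycle lengths at once. The spectrum differs from all the cases above. When every degree has positive probability, however small, the support has no boundary and the atoms are dense in the plane. They form an explicit set of algebraic integers that depends only on the cycle lengths. We also prove that the continuous part appears at the percolation threshold. This gives non-Hermitian counterparts, for graphs with cycles, of the theorems of \cite{Salez} and \cite{BSV}.

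Our spectral measure is the one that the resolvent equations of \cite{BMN} compute: the size of the graph tends to infinity first, and the regularizer tends to zero afterwards. We prove that it is also the limit of the eigenvalue distributions up to the percolation threshold. Above the threshold we do not prove this convergence. Our results on eigenspaces and Jordan blocks concern the finite matrices themselves and hold on both sides of the threshold.

\section{Ensembles of graphs}

We first define the graphs and their random ensembles. Then we define the spectrum and state the results.

\subsection{Husimi trees}
Fix a finite set $\cL\subset\{2,3,\dots\}$ of cycle lengths, and put
\[
\ell_*=\max\cL,\qquad d=\gcd\cL .
\]
\emph{We assume throughout that $\ell_*\geq3$.} A graph consists of a vertex set and a family of directed cycles $\alpha$, each on distinct vertices and of length $\ell_\alpha\in\cL$. Each edge is labelled by the cycle it belongs to, and $A_{ij}$ is the number of edges from $i$ to $j$. The degree $c_i$ is the number of cycles through $i$. It equals both the indegree and the outdegree.

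A graph is a \emph{Husimi tree} if its bipartite vertex--cycle incidence graph is a tree. The \emph{$h$-neighbourhood} of a vertex $v$ consists of $v$ and all cycles that contain a vertex at undirected distance less than $h$ from $v$.

\subsection{Random graphs with cycles}
Let $D$ be a nonnegative integer random variable with $\E D>0$ and $\E D^2<\infty$. Let $L$ be a random variable with support $\cL$. Each of $N$ vertices receives an independent number of stubs, distributed as $D$. Each stub receives an independent label, distributed as $L$. For every $\ell$, we list the stubs with label $\ell$ in uniformly random order and cut the list into blocks of $\ell$ stubs. Each block forms a directed cycle. Incomplete blocks and blocks with a repeated vertex are discarded. We denote the resulting graph by $\cG_N$ and its adjacency matrix by $A_N$.

Constant $D$ and $L$ give the regular ensemble of \cite{BMN}. Poissonian $D$ and constant $L$ give the directed version of its irregular ensemble.

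By the standard exploration of configuration models \cite{vdH}, $\cG_N$ converges locally in probability to a random Husimi tree $\cT$. The root of $\cT$ lies on $D$ cycles. Every other vertex lies on $k-1$ further cycles with probability $k\,\mathbb P(D=k)/\E D$. The cycle lengths are independent copies of $L$. Put
\[
\varphi(s)=\E s^D,\qquad \psi(s)=\E s^{L-1},\qquad f(s)=\frac{\varphi'(\psi(s))}{\varphi'(1)} .
\]
Then $f$ is the offspring generating function of a non-root vertex, and its mean is
\[
\kappa=f'(1)=\E[L-1]\,\frac{\E[D(D-1)]}{\E D}.
\]
Since $\ell_*\geq 3$, the function $f$ is not the identity. So $\cT$ is almost surely finite if and only if $\kappa\leq1$. For $\kappa>1$, let $q<1$ be the smallest fixed point of $f$ in $[0,1]$, and define
\begin{equation}\label{beta}
\beta=\E D\int_q^1\big(s-f(s)\big)\psi'(s)\,ds .
\end{equation}
By convexity $f(s)<s$ on $(q,1)$, so $\beta>0$.

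We call a deterministic sequence of graphs \emph{typical} if it converges locally to $\cT$ and satisfies $\limsup N^{-1}\sum_ic_i^2\leq\E D^2$. Every subsequence of $(\cG_N)$ has a further subsequence that is almost surely typical. It therefore suffices to prove our statements for a typical sequence, which we fix and still denote by $\cG_N$. The letter $C$ denotes constants independent of $N$.

\subsection{The spectrum}
For $z\in\C$ and $\eta>0$ let
\begin{equation}\label{UN}
U_N^\eta(z)=\frac1{2N}\log\det\big(\eta^2+(z-A_N)^*(z-A_N)\big).
\end{equation}
In Section \ref{s:pot} we show that the limits
\begin{equation}\label{mu}
U^\eta=\lim_{N\to\infty}U_N^\eta,\qquad U=\lim_{\eta\downarrow0}U^\eta
\end{equation}
exist and that $\mu=(2\pi)^{-1}\Delta U$ is a probability measure. This is the spectrum given by the Hermitization procedure of \cite{BMN}. It is also known as the Brown measure of the adjacency operator of $\cT$ \cite{Brown,HS}, but we need no operator theory.

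Define
\[
\Gamma=\{z\in\C:\ z^\ell\in(-\infty,0)\ \text{for all }\ell\in\cL\},
\]
and let $\Lambda$ be \emph{the set of algebraic integers that have no Galois conjugate in $\Gamma$}. Every number counts as one of its own conjugates. If $z\in\Gamma$, then $z^d$ is a product of integer powers of the $z^\ell$, hence real. This leaves two cases.
\begin{itemize}
\item If $\ell/d$ is odd for all $\ell\in\cL$, then $\Gamma$ is the union of the $d$ rays $z^d<0$.
\item Otherwise $\Gamma$ is empty, and $\Lambda$ consists of all algebraic integers.
\end{itemize}
We say that \emph{all degrees occur} if $\mathbb P(D=k)>0$ for every $k\geq1$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Every atom of $\mu$ belongs to $\Lambda$.
\item[(b)] If all degrees occur, then the set of atoms of $\mu$ is exactly $\Lambda$, and the support of $\mu$ is $\C$.
\item[(c)] If $\kappa\leq1$, then $\mu$ is purely atomic. If $\kappa>1$, then its non-atomic part has mass at least
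\[
\frac{\beta^2}{(\ell_*-1)^2\,\E D^2}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{finite}
\begin{enumerate}
\item[(a)] If $\lambda\notin\Lambda$, then $N^{-1}\dim\ker(\lambda-A_N)\to0$ in probability.
\item[(b)] Suppose that all degrees occur. For every $\lambda\in\Lambda\setminus\{0\}$ and $k\geq1$ there is $a>0$ such that, with probability tending to one, $A_N$ has at least $aN$ Jordan blocks of size exactly $k$ at $\lambda$. Every nonempty open subset of $\C$ then contains a positive fraction of the eigenvalues.
\item[(c)] If $\kappa\leq1$, the empirical eigenvalue distribution of $A_N$ converges weakly in probability to $\mu$.
\end{enumerate}
\end{theorem}

For example, in the Poisson ensemble of directed triangles, $i$ and $2^{1/3}$ are atoms, whereas $-1$, $\sqrt2$ and the golden ratio are not. Adding any positive density of directed squares turns every algebraic integer into an atom.

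\section{Spectral analysis of finite Husimi trees}

In this section we find all eigenvalues of finite Husimi trees, in three steps. First we write the resolvent equations as a recursion for one rational function. Then we show that this function can take any prescribed value modulo a suitable polynomial. Finally we read off the eigenvalues and their Jordan blocks.

\subsection{The resolvent equations}
Let $T$ be a finite Husimi tree on $n$ vertices, or an induced subgraph of one. Its only directed cycles are the constituent cycles that it contains. Expanding $\chi_T(z)=\det(z-A_T)$ gives
\begin{equation}\label{Z}
Z_T:=z^{-n}\chi_T(z)=\sum_{M}\ \prod_{\alpha\in M}\big(-z^{-\ell_\alpha}\big),
\end{equation}
where $M$ runs over the sets of vertex-disjoint cycles. Thus $Z_T\in\Z[1/y]$ with $y=z^d$.

Fix a length $\ell\in\cL$ with $\ell\geq3$, and put $t=z^\ell=y^{\ell/d}$. For a Husimi tree with root $o$, define the self-energy $u_T$ and the function $g$ by
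\begin{equation}\label{u}
\frac{Z_T}{Z_{T-o}}=\frac{t-u_T}{t},\qquad g(u)=\frac t{t-u}.
\end{equation}
The diagonal resolvent element at the root is $g(u_T)/z$. Removing the root and the edges of its cycles leaves a rooted tree $T_j$ at each remaining vertex $j$ of these cycles. We split the sum \eqref{Z} according to which cycle of $M$, if any, contains $o$. This gives
\begin{equation}\label{rec}
Z_{T-o}=\prod_jZ_{T_j},\qquad
u_T=\sum_{\alpha\ni o}t\,z^{-\ell_\alpha}\prod_{j\in\alpha\setminus o}g(u_{T_j}).
\end{equation}

\subsection{The values of the self-energy}
Let $F\in\Z[y]$ be monic and nonconstant, with $F(0)\neq0$, and suppose that $F(z^d)$ has no root in $\Gamma$. Repeated roots are allowed. In the ring $R=\Q[y]/(F)$ the elements $y$ and $t$ are units. We call a rooted tree \emph{good} if $Z_{T-o}$ is a unit of $R$. In that case $u_T$ defines an element of $R$. Let $\cU\subset R$ be the set of self-energies of good trees. By \eqref{rec} it has three properties.
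\begin{enumerate}
\item[(i)] It contains $0$ (a single vertex) and $t\,y^{-m}$ whenever $md\in\cL$ (a single cycle). In particular $1\in\cU$.
\item[(ii)] It is closed under addition. Indeed, we can glue two trees at their roots.
\item[(iii)] If $u,u'\in\cU$ and $t-u$, $t-u'$ are units, then $g(u)g(u')\in\cU$. Indeed, we can attach the two trees to two different non-root vertices of an $\ell$-cycle.
\end{enumerate}
Property (iii) is where $\ell\geq3$ is used. Taking $u'=0$ in it gives $g(u)\in\cU$.

\begin{proposition}\label{values}
$\cU=R$.
\end{proposition}

The plan, which is to show first that $\cU$ is a group, comes from Salez's treatment of undirected trees \cite{Salez}. His proof interlaces real conjugates with rational numbers. Here the conjugates are complex, and we use a convex cone and a congruence instead.

\begin{proof}
\emph{Step 1: $\cU$ is a group, and every element of $R$ has a positive integer multiple in $\cU$.}
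Let $\cC$ be the closure of $\{u/n:u\in\cU,\ n\geq1\}$ in the finite-dimensional algebra $R_\R=\R[y]/(F)$. By (ii) it is a closed convex cone. Units are dense in $\cC$, because $u+\varepsilon$ is a unit for all but finitely many $\varepsilon>0$.

For a unit $u$ write $\iota(u)=-t/u$. If $u\in\cU$ is a unit, then $t-nu$ is a unit for large $n$, and $n\,g(nu)\to\iota(u)$. By (iii), homogeneity and continuity,
\begin{equation}\label{iota}
\iota(u)\in\cC\quad\text{and}\quad\iota(u)\iota(u')\in\cC\qquad\text{for all units }u,u'\in\cC .
\end{equation}
The map $\iota$ is an involution. Applying the second relation to $\iota(u)$ and $\iota(u')$ gives $uu'\in\cC$. By density, $\cC$ is closed under multiplication. It contains $t^2=\iota(1)^2$, so it also contains $1/u=\iota(u)\iota(t^2)$ for each of its units $u$. By (i) it contains $\iota(ty^{-m})=-y^m$ for $md\in\cL$. Hence $\cC$ contains the multiplicative group generated by these elements.

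The exponents $m$ have greatest common divisor one, so $\sum_m n_mm=1$ for some integers $n_m$. Thus $\cC$ contains $(-1)^{\sum n_m}y$. We claim that $-1\in\cC$.

If some exponent $m$ is even, choose an odd exponent $m'$. Then
\[
-1=(-y^m)^{m'}(-y^{m'})^{-m}\in\cC .
\]
If all exponents are odd, then $\sum n_m$ is odd and $-y\in\cC$. In this case $F$ has no root in $(-\infty,0]$. P\'olya's theorem \cite[Theorem 56]{HLP} says that a real polynomial which is positive on $[0,\infty)$ has only positive coefficients after multiplication by a high power of $1+X$. We apply it to $\pm F(-X)$ and put $X=-y$. This gives $\sum_{k\geq0}a_k(-y)^k=0$ in $R$ with all $a_k>0$, so again $-1\in\cC$.

It follows that $\cC$ is a subalgebra containing $y$, that is, $\cC=R_\R$. The convex cone generated by $\cU$ is therefore dense, and a dense convex subset of $R_\R$ is the whole space. By Carath\'eodory's theorem, each $r\in R$ is a nonnegative combination of linearly independent elements of $\cU$. The coefficients are rational, since all these vectors are rational. So $nr\in\cU$ for some $n\geq1$. For $u\in\cU$ we apply this to $r=-u$ and obtain $-u=-nu+(n-1)u\in\cU$.

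\emph{Step 2: $t\in\cU$.}
Let $\cO=\Z[y]/(F)\subset R$. As $F$ is monic, this is a free $\Z$-module of finite rank. By Step 1 there is an integer $e\geq2$ with $e\cO\subset\cU$.

Consider chains of $\ell$-cycles. The tree $S_0$ is a single vertex, and $S_{n+1}$ is a rooted $\ell$-cycle with $S_n$ attached at one non-root vertex. The functions $Z_n=Z_{S_n}$ satisfy
\[
Z_{S_n-o}=Z_{n-1},\qquad Z_{n+1}=Z_n-t^{-1}Z_{n-1},\qquad Z_0=Z_{-1}=1 .
\]
Taking two steps at a time, we find for $j\geq1$
\[
t^{j}\begin{pmatrix}Z_{2j-2}\\Z_{2j-3}\end{pmatrix}=W^j\begin{pmatrix}0\\-t\end{pmatrix},
\qquad W=\begin{pmatrix}t-1&-1\\t&-1\end{pmatrix}.
\]
We have $\det W=1$, and the group $SL_2(\cO/e\cO)$ is finite. So we can choose $j\geq1$ with $W^j\equiv I$ modulo $e$. The second column $(a,b)^{T}$ of $W^j$ then satisfies $a\in e\cO$ and $b\in1+e\cO$.

Let $n_0$ be the determinant of multiplication by $b$ on $\cO$. Then $n_0\equiv1\pmod e$, so $b$ is a unit of $R$, and $n_0/b\in\cO$ by the Cayley--Hamilton theorem. Hence $S_{2j-2}$ is good, and by \eqref{u} its self-energy $u$ satisfies
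\[
n_0(t-u)=t\,a\,\frac{n_0}b\in e\cO\subset\cU .
\]
The group $\cU$ thus contains both $n_0t$ and $et$. Since $n_0\equiv1\pmod e$, it contains $t$.

\emph{Step 3.}
Let $r\in R$ be a unit, and choose $n\geq1$ with $v=nt/r\in\cU$. By Step 2, $t-v\in\cU$. Then (iii) gives $r/n=g(t-v)\in\cU$, so $r\in\cU$. Finally, every $r\in R$ is a sum of two units $r-k$ and $k$, for a large integer $k$.
\end{proof}

\subsection{Eigenvalues and Jordan blocks}

\begin{theorem}\label{trees}
The set of eigenvalues of finite Husimi trees with cycle lengths in $\cL$ is $\Lambda$. For every $\lambda\in\Lambda\setminus\{0\}$ and $k\geq1$, there is such a tree that has exactly one Jordan block at $\lambda$, and this block has size $k$.
\end{theorem}

\begin{proof}
For $z\in\Gamma$ all terms of \eqref{Z} are positive. So the monic integer polynomial $\chi_T$ has no root in $\Gamma$, and all its roots belong to $\Lambda$. The number $0$ is an eigenvalue of the tree formed by two cycles with a common vertex.

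Let $\lambda\in\Lambda\setminus\{0\}$, and let $P$ be the minimal polynomial of $\lambda^d$. If $\Gamma$ is not empty, then $P$ has no negative root. So Proposition \ref{values} applies to $F=P^{k+1}$. It gives a good tree with $t-u_T=P(y)^k$ in $R$. By \eqref{u},
\[
Z_T\equiv t^{-1}Z_{T-o}\,P^k\pmod{P^{k+1}},
\]
where $Z_{T-o}$ does not vanish at $y=\lambda^d$. Since $\lambda$ is a simple root of $P(z^d)$, it is a root of $\chi_T$ of multiplicity exactly $k$. Since $\chi_{T-o}(\lambda)\neq0$, the kernel of $\lambda-A_T$ is one-dimensional.
\end{proof}

The set $\Lambda$ is dense in $\C$. To see this, note that the numbers $a+ib$ with $a,b\in\Z[\sqrt2]$ and $b\neq0$ are dense and have no real conjugate. All their $d$-th roots lie in $\Lambda$.

For $\cL=\{\ell\}$, the polynomial $\chi_T$ is the matching polynomial of an $\ell$-uniform hypertree. Clark and Cooper \cite{CC} proved that the nonzero eigenvalues of the adjacency tensor of such a hypertree are the nonzero roots of the matching polynomials of its subtrees. So Theorem \ref{trees} also determines which numbers are eigenvalues of $\ell$-uniform hypertrees.

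\section{Spectral analysis of large directed graphs with cycles}

The analysis of $\mu$ has four steps. First we express its atoms through the potential $U$. Next we use the regularized resolvent equations to bound $U$ on $\Gamma$. We then combine this bound with arithmetic arguments to locate the atoms. Finally we show that long directed paths produce continuous spectrum.

\subsection{Potential-theoretic formulation of the spectrum}\label{s:pot}
It is convenient to put phases on the edges. Let $\Theta_N$ be the compact group of assignments $e\mapsto\theta_e$, $|\theta_e|=1$, whose product around each constituent cycle is one. We write $A_N(\theta)$ for the weighted adjacency matrix and $U_N^\eta(z,\theta)$ for the corresponding function \eqref{UN}. We have
\begin{equation}\label{HS}
\operatorname{Tr}A_N(\theta)^*A_N(\theta)\leq\sum_ic_i^2\leq CN .
\end{equation}
By Schur's inequality, the same bound holds for the sum of the squared moduli of the eigenvalues. On a Husimi tree, the phases can be removed by a diagonal unitary conjugation. This leads to the following lemma, proved in Appendix \ref{a:limit}.

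\begin{lemma}\label{limit}
For each $\eta>0$, the functions $U_N^\eta(z,\theta)$ converge, uniformly in $\theta\in\Theta_N$ and locally uniformly in $z$. The limit $U^\eta(z)$ depends only on the law of $\cT$.
\end{lemma}

Let $B=z-A_N(\theta)$, and let $B_{I,J}$ be the matrix obtained by deleting the rows $I$ and the columns $J$. The Cauchy--Binet formula gives
\[
\det(\eta^2+B^*B)=\sum_{r}\eta^{2r}\sum_{|I|=|J|=r}|\det B_{I,J}|^2 .
\]
So $U_N^\eta$ and $U^\eta$ are subharmonic, and for $|I|=|J|=r$,
\begin{equation}\label{minor}
U_N^\eta(z,\theta)\geq\frac rN\log\eta+\frac1N\log|\det B_{I,J}| .
\end{equation}
There is also an upper bound. Suppose that $B$ has at least $r$ singular values not exceeding $\delta$, and that $\delta^2+\eta^2\leq1$. Then \eqref{HS} gives, for bounded $z$ and with $C$ independent of $\eta$ and $\delta$,
\begin{equation}\label{upper}
U_N^\eta(z,\theta)\leq\frac r{2N}\log(\delta^2+\eta^2)+C .
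\end{equation}

The functions $U^\eta$ decrease to a limit $U$ as $\eta\downarrow0$. Let $M(\lambda,\rho)$ be the mean of $U$ on the circle $|z-\lambda|=\rho$. By \eqref{minor} with $r=0$ we have $M(0,\rho)\geq\log\rho$. By concavity of the logarithm, \eqref{HS} and $\operatorname{Tr}A_N=0$, we have $M(0,\rho)\leq\frac12\log(\rho^2+C)$. Hence $U$ is subharmonic and not identically $-\infty$, and its Riesz measure $\mu$ has mass one. Jensen's formula for subharmonic functions gives
\begin{equation}\label{atom}
\mu(\{\lambda\})=\lim_{\rho\downarrow0}\frac{M(\lambda,\rho)}{\log\rho}.
\end{equation}
As $M(\lambda,\rho)\geq U(\lambda)$, there is no atom at a point where $U$ is finite. More generally, lower bounds on $U$ give upper bounds on the atoms.

\begin{lemma}\label{compare}
Let $\nu_N$ be positive measures of mass at most one and with bounded second moments, converging weakly to $\nu$. Suppose that, for each $\eta>0$ and locally uniformly in $z$,
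\[
\int\log|z-w|\,d\nu_N(w)\leq U^\eta(z)+o(1).
\]
Then $\mu(\{\lambda\})\leq\nu(\{\lambda\})$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
We average over the circle $|z-\lambda|=\rho$, let $N\to\infty$, and then let $\eta\downarrow0$. This gives
\[
\int\log\max(\rho,|w-\lambda|)\,d\nu(w)\leq M(\lambda,\rho).
\]
Now divide by $\log\rho<0$ and let $\rho\downarrow0$. The left side tends to $\nu(\{\lambda\})$ by dominated convergence, and \eqref{atom} applies to the right side.
\end{proof}

\subsection{The resolvent equations}
Let $T$ be a finite Husimi tree with root $o$, and put $B=z-A_T$. In Appendix \ref{a:res} we reduce the matrix resolvent equations of \cite{BMN} to the form
\begin{equation}\label{green}
\big[(\eta^2+B^*B)^{-1}B^*\big]_{oo}=\frac{\overline{w_o}}{a_ob_o+|w_o|^2},
\qquad
w_o=z-\sum_{\alpha\ni o}\frac1{\Delta_\alpha}\prod_{j\in\alpha\setminus o}\overline{w_j}.
\end{equation}
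Here $w_j$ is the corresponding quantity for the subtree $T_j$. The numbers $a_o$, $b_o$ and $\Delta_\alpha$ are positive, and this is all we need to know about them.

\begin{proposition}\label{ray}
For $z\in\Gamma$ we have $U(z)\geq\log|z|$.
\end{proposition}

\begin{proof}
For $z\in\Gamma$, the number $\overline z^{\,\ell_\alpha-1}/z=\overline z^{\,\ell_\alpha}/|z|^2$ is negative. By induction on the tree, \eqref{green} shows that $w_o/z$ is real and at least one. So in every finite Husimi tree, and at every vertex $v$,
\begin{equation}\label{gamma}
\gamma_v(z):=z\big[(\eta^2+B^*B)^{-1}B^*\big]_{vv}\in(0,1].
\end{equation}

Delete from $\cG_N$ all cycles through vertices of degree greater than $K$. Let $U_{N,K}^\eta$ be the function \eqref{UN} of the truncated graph, whose adjacency matrix has norm at most $K$. Defining $\gamma_v$ for this graph as in \eqref{gamma}, we have
\[
s\frac d{ds}U_{N,K}^\eta(sz)=\frac1N\sum_v\operatorname{Re}\gamma_v(sz).
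\]
Approximate $x\mapsto(\eta^2+x)^{-1}$ uniformly by polynomials on a bounded interval. This shows that $\gamma_v$ is within any given error of its value in the $h$-neighbourhood of $v$, for $h$ large and independent of $N$. All but $o(N)$ of these neighbourhoods are Husimi trees, and $|\gamma_v(sz)|\leq s|z|/2\eta$ for every $v$. Since $sz\in\Gamma$, the derivative above is at most $1+o(1)$, locally uniformly in $s\geq1$.

Integrating, we obtain for $s>\max(1,K/|z|)$
\[
\liminf_{N\to\infty}U_{N,K}^\eta(z)\geq\liminf_{N\to\infty}U_{N,K}^\eta(sz)-\log s\geq\log(s|z|-K)-\log s .
\]
Let $s\to\infty$. Then let $K\to\infty$, using \eqref{trunc}, and finally $\eta\downarrow0$.
\end{proof}

\subsection{The atoms and the support}
The next two lemmas use the fact that a nonzero integer has modulus at least one. This way of controlling atoms comes from L\"uck's approximation theorem and its algebraic extensions \cite{Luck,DLMSY}.

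\begin{lemma}\label{integer}
Every atom of $\mu$ is an algebraic integer.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A_N$. By \eqref{HS}, their empirical measures converge along a subsequence to some measure $\nu$. By \eqref{minor} with $r=0$ and Lemma \ref{compare}, an atom $\lambda$ of $\mu$ satisfies $a:=\nu(\{\lambda\})>0$.

The product of $\lambda_i-\lambda_j$ over all ordered pairs with $\lambda_i\neq\lambda_j$ is a Galois-invariant algebraic integer, hence a nonzero integer. Also $\sum_{i,j}\log^+|\lambda_i-\lambda_j|\leq CN^2$. So for $\varepsilon<1/2$, at most $CN^2/\log(1/2\varepsilon)$ pairs satisfy $0<|\lambda_i-\lambda_j|<2\varepsilon$.

For large $N$, the disc $|z-\lambda|<\varepsilon$ contains at least $aN/2$ eigenvalues. If $\varepsilon$ is small, at least $a^2N^2/8$ ordered pairs of them must therefore be equal. So the disc contains an eigenvalue of algebraic multiplicity at least $a^2N/8$. All its conjugates have the same multiplicity. Its degree is thus at most $8/a^2$, and by \eqref{HS} its conjugates have squared modulus at most $8C/a^2$. These conditions define a finite set of algebraic integers that does not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$ shows that $\lambda$ belongs to this set.
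\end{proof}

\begin{lemma}\label{galois}
Let $\lambda$ be an algebraic integer with conjugates $\lambda^{(1)},\dots,\lambda^{(n)}$, and suppose that $U(\lambda^{(1)})>-\infty$. Then $\dim\ker(\lambda-A_N)=o(N)$ and $U(\lambda)>-\infty$.
\end{lemma}

\begin{proof}
The number $r_N=\dim\ker(\lambda^{(k)}-A_N)$ does not depend on $k$. By \eqref{upper} with $\delta=0$,
\[
\limsup_{N\to\infty}\frac{r_N}N\,\log\frac1\eta\leq C-U(\lambda^{(1)})\qquad\text{for all }\eta<1 .
\]
Hence $r_N=o(N)$. Choose $I$ and $J$ of size $r_N$ such that the integer polynomial $p(z)=\det(z-A_N)_{I,J}$ does not vanish at $\lambda$. Then $\prod_kp(\lambda^{(k)})$ is a nonzero integer, and \eqref{minor} gives
\[
\sum_kU_N^\eta(\lambda^{(k)})\geq\frac{n\,r_N}N\log\eta .
\]
Letting $N\to\infty$ and then $\eta\downarrow0$, we get $\sum_kU(\lambda^{(k)})\geq0$. No term equals $+\infty$, so all terms are finite.
\end{proof}

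\begin{proof}[Proof of parts (a) and (b) of Theorems \ref{main} and \ref{finite}]
Let $\lambda\notin\Lambda$. If $\lambda$ is not an algebraic integer, it is not an eigenvalue of $A_N$, and it is not an atom by Lemma \ref{integer}. Otherwise it has a conjugate in $\Gamma$, where $U$ is finite by Proposition \ref{ray}. Lemma \ref{galois} then shows that $\lambda$ is not an atom and that its eigenspace has dimension $o(N)$. This proves part (a) of both theorems.

Now suppose that all degrees occur, and let $\lambda\in\Lambda$. Take the tree $T$ constructed in the proof of Theorem \ref{trees}. It has at least one cycle, so $\cT$ is isomorphic to $T$ with positive probability. Hence, for some $a>0$ and all large $N$, the graph $\cG_N$ has at least $aN$ components isomorphic to $T$. Each of them is a direct summand of $A_N$. Together with the density of $\Lambda$, this proves Theorem \ref{finite}(b).

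In particular, $z-A_N$ has at least $aN$ singular values not exceeding $|z-\lambda|$. By \eqref{upper}, $U(z)\leq a\log|z-\lambda|+C$ near $\lambda$. Then \eqref{atom} gives $\mu(\{\lambda\})\geq a$. Since $\Lambda$ is dense, the support of $\mu$ is $\C$.
\end{proof}

\subsection{The continuous part}
Bordenave, Sen and Vir\'ag \cite{BSV} bound the atomic mass of an undirected tree by the density of vertices outside a family of disjoint lines. Their argument concerns eigenspaces of a self-adjoint operator. In our setting eigenspaces do not account for the atoms, because of the Jordan blocks. We obtain an analogous bound by averaging over the phases.

\begin{proposition}\label{paths}
Let $\cP_N$ be a family of $r_N=o(N)$ vertex-disjoint directed paths in $\cG_N$, covering a vertex set $V_N$. Then the total mass of the atoms of $\mu$ is at most $1-\liminf|V_N|/N$.
\end{proposition}

\begin{proof}
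Let $I$ be the set of last vertices of the paths, and $J$ the set of first vertices. Put $p(z,\theta)=\det(z-A_N(\theta))_{I,J}$. Suppose that the cycle $\alpha$ has $k_\alpha$ edges on the paths. Then $k_\alpha<\ell_\alpha$, since the paths contain no closed cycle. For an edge $e$ of $\alpha$ define
\[
n_e=\begin{cases}\ell_\alpha-k_\alpha&\text{if $e$ lies on a path},\\-k_\alpha&\text{otherwise}.\end{cases}
\]
These integers sum to zero around each cycle. So for $|s|=1$, the substitution $\theta_e\mapsto\theta_es^{n_e}$ preserves the Haar measure of $\Theta_N$.

After this substitution, $p$ is a Laurent polynomial in $s$. Each term of the determinant contains each edge at most once. The highest possible power of $s$ therefore comes from the terms that contain all edges with $n_e>0$ and no edge with $n_e<0$. The edges with $n_e>0$ are the edges of the paths, and they occupy the rows $V_N\setminus I$ and the columns $V_N\setminus J$. So the coefficient of this power has modulus $|\det(z-A'(\theta))|$. Here $A'(\theta)$ is the matrix on the complement of $V_N$ formed by the edges with $n_e=0$.

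By Jensen's formula, the mean of the logarithmic modulus of a Laurent polynomial on the unit circle is at least the logarithmic modulus of its leading coefficient. Writing $\E_\theta$ for the Haar average, we obtain
\[
\frac1N\E_\theta\log|p(z,\theta)|\geq\frac1N\E_\theta\log|\det(z-A'(\theta))|=\int\log|z-w|\,d\nu_N(w).
\]
Here $\nu_N$ is the averaged eigenvalue counting measure of $A'(\theta)$, divided by $N$. It has mass $1-|V_N|/N$, and its second moment is bounded as in \eqref{HS}. Pass to a subsequence along which $\nu_N$ converges to a measure $\nu$. By \eqref{minor}, Lemma \ref{limit} and $r_N=o(N)$, Lemma \ref{compare} applies. The atoms of $\mu$ thus have total mass at most $\nu(\C)$.
\end{proof}

\begin{proof}[Proof of part (c) of Theorems \ref{main} and \ref{finite}]
Let $\kappa\leq1$. Then $\cT$ is finite almost surely, so the fraction $\varepsilon_K$ of vertices in components with more than $K$ vertices satisfies $\lim_K\limsup_N\varepsilon_K=0$. Splitting $A_N$ into components, we see that the eigenvalue distribution converges to the purely atomic measure
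\[
\mu'=\E\Big[\frac1{|\cT|}\sum_{\chi_\cT(\lambda)=0}\delta_\lambda\Big],
\]
where roots are counted with multiplicity. By \eqref{HS} and concavity, the contribution of the large components to $U_N^\eta(z)$ lies between $\varepsilon_K\log\eta$ and $\frac12\varepsilon_K\log(\eta^2+C/\varepsilon_K)$. Therefore
\[
U^\eta(z)=\E\Big[\frac1{2|\cT|}\log\det\big(\eta^2+(z-A_\cT)^*(z-A_\cT)\big)\Big].
\]
By monotone convergence, $U$ is the logarithmic potential of $\mu'$. So $\mu=\mu'$.

Now let $\kappa>1$. For a graph $\cG$, put $x_v=\sum_{\alpha\ni v}(1-1/\ell_\alpha)\leq c_v$. The cyclomatic number of its incidence graph is
\[
b(\cG)=\sum_v(x_v-1)+\#\{\text{components}\}.
\]
Each component contributes a nonnegative amount, which is zero for a Husimi tree. Hence $b(\cG_N)$ is at least the sum of $x_v-1$ over the vertices that do not lie in Husimi tree components with at most $K$ vertices. We let $N\to\infty$ and then $K\to\infty$, using the bound on $\sum c_v^2$ for uniform integrability. This gives
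\[
\liminf_{N\to\infty}\frac{b(\cG_N)}N\geq\E\big[(x_o-1)\,\mathbf 1_{|\cT|=\infty}\big].
\]
The tree growing from a non-root vertex is finite with probability $q$, and $\varphi'(\psi(q))=q\,\E D$. It follows that
\begin{align*}
\E\big[x_o\mathbf 1_{|\cT|=\infty}\big]&=\E D\;\E\big[(1-1/L)(1-q^L)\big]=\E D\int_q^1s\,\psi'(s)\,ds,\\
\mathbb P(|\cT|=\infty)&=1-\varphi(\psi(q))=\E D\int_q^1f(s)\psi'(s)\,ds .
\end{align*}
By \eqref{beta}, $b(\cG_N)\geq\beta N-o(N)$.

Fix $k\geq2$. Choose a maximal family of vertex-disjoint directed paths with $k$ vertices each, and let $V_N$ be the set that it covers. Let $\cG_N'$ be obtained by deleting all cycles that meet $V_N$. Deleting one cycle lowers $b$ by at most $\ell_*-1$.

Each component of $\cG_N'$ is strongly connected. By maximality it contains no directed path with $k$ vertices, so it lies in the $k$-neighbourhood of each of its vertices. If the component is not a Husimi tree, then none of these neighbourhoods is one. Only $o(N)$ vertices have such a neighbourhood, and their degrees sum to $o(N)$ by the Cauchy--Schwarz inequality. Hence $b(\cG_N')=o(N)$, and
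\[
\beta N-o(N)\leq(\ell_*-1)\sum_{v\in V_N}c_v\leq(\ell_*-1)\Big(|V_N|\sum_vc_v^2\Big)^{1/2}.
\]
Thus $|V_N|/N\geq\beta^2/((\ell_*-1)^2\E D^2)-o(1)$ for every fixed $k$. The same bound holds if $k=k_N$ tends to infinity slowly enough. The number of paths is then at most $N/k_N=o(N)$, and Proposition \ref{paths} completes the proof.
\end{proof}

The lower bound in Theorem \ref{main}(c) has the same form as the bound on line ensembles of undirected trees in \cite{BSV}.

\section{Conclusion}

We have determined the support and the atoms of the spectrum of directed Husimi graphs in which all degrees occur. We have also located the onset of continuous spectrum for every degree distribution with finite variance. The hypotrochoid of the regular ensemble is unstable as a boundary of the support: an arbitrarily small Poissonian admixture to the degree distribution spreads the support over the whole plane. The atoms are all the algebraic integers, unless every cycle length is an odd multiple of $d$. In that case the only further restriction comes from the rays $z^d<0$, on which all terms of the characteristic polynomial of a tree have the same phase.

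Several questions are not settled here. One is the convergence of the eigenvalue distribution to $\mu$ for $\kappa>1$. Another is whether the continuous part of $\mu$ has full support by itself, and whether it has a density. It would also be interesting to describe the atoms when the degrees are bounded, since Proposition \ref{values} uses vertices of arbitrarily high degree.

\appendix
\section{The regularized resolvent}

\subsection{The limit of large graphs}\label{a:limit}
We prove Lemma \ref{limit}. Delete all cycles through vertices of degree greater than $K$. There are at most $\sum_{c_i>K}c_i\leq CN/K$ such cycles, so $A_N(\theta)$ changes by a matrix of rank at most $CN/K$. By interlacing, the distribution function of the singular values of $z-A_N(\theta)$ changes by at most $C/K$. By \eqref{HS}, the fraction of singular values above $s$ is at most $C/s^2$ for bounded $z$, both before and after the truncation. Integration by parts gives
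\begin{equation}\label{trunc}
\big|U_N^\eta(z,\theta)-U_{N,K}^\eta(z,\theta)\big|\leq C\int_0^\infty\min\Big(\frac1K,\frac1{s^2}\Big)\frac{s\,ds}{s^2+\eta^2}.
\end{equation}
The right side does not depend on $N$ or $\theta$, and it tends to zero as $K\to\infty$.

It remains to treat the truncated graph, for which $B=z-A_N(\theta)$ has norm at most $|z|+K$. We approximate $x\mapsto\log(\eta^2+x)$ uniformly by polynomials. The element $[(B^*B)^n]_{vv}$ is bounded and depends only on a neighbourhood of $v$ of fixed radius. If this neighbourhood is a Husimi tree, the phases have product one along every closed walk in it, with reversed edges contributing inverse phases. The element is then independent of $\theta$. By local convergence, $N^{-1}\operatorname{Tr}(B^*B)^n$ converges uniformly in $\theta$ and locally uniformly in $z$, to a limit determined by the law of $\cT$. This proves the lemma.

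\subsection{Resolvent equations for Husimi trees}\label{a:res}
We prove \eqref{green}. Consider the matrix
\[
H=\begin{pmatrix}\eta&B\\-B^*&\eta\end{pmatrix},\qquad B=z-A_T,
\]
in which each vertex $v$ has two indices $v^+$ and $v^-$. The lower left block of $H^{-1}$ is $(\eta^2+B^*B)^{-1}B^*$. The Hermitian part of $H$ is positive definite, so all Schur complements exist. We show by induction on the tree that eliminating all vertices except the root leaves a matrix
\begin{equation}\label{block}
\begin{pmatrix}a_o&w_o\\-\overline{w_o}&b_o\end{pmatrix},\qquad a_o,b_o\geq\eta .
\end{equation}
For a single vertex this holds with $a_o=b_o=\eta$ and $w_o=z$.

Let $\alpha$ be the cycle $o\to j_1\to\dots\to j_m\to o$, where $m=\ell_\alpha-1$. After we eliminate the non-root vertices of the subtrees $T_{j_k}$, each $j_k$ carries a block of the form \eqref{block}. An edge $i\to j$ contributes $H_{i^+j^-}=-1$ and $H_{j^-i^+}=1$. In the order $j_1^-,j_1^+,\dots,j_m^-,j_m^+$, these indices therefore carry a tridiagonal matrix $X_\alpha$. Its diagonal is positive, and its superdiagonal is
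\[
-\overline{w_{j_1}},\ -1,\ -\overline{w_{j_2}},\ -1,\ \dots,\ -\overline{w_{j_m}} .
\]
Its subdiagonal is minus the complex conjugate of its superdiagonal.

The three-term recurrence for tridiagonal determinants shows that all contiguous principal minors of $X_\alpha$ are positive. In particular $\Delta_\alpha=\det X_\alpha$, $(X_\alpha^{-1})_{11}$ and $(X_\alpha^{-1})_{2m,2m}$ are positive. By Cramer's rule,
\[
(X_\alpha^{-1})_{1,2m}=\frac1{\Delta_\alpha}\prod_k\overline{w_{j_k}},\qquad
(X_\alpha^{-1})_{2m,1}=-\frac1{\Delta_\alpha}\prod_kw_{j_k}.
\]
The cycle is coupled to the root only through the pairs $(o^+,j_1^-)$ and $(j_m^+,o^-)$. Eliminating all cycles through the root gives \eqref{block} with
\[
a_o=\eta+\sum_{\alpha\ni o}(X_\alpha^{-1})_{11},\qquad
b_o=\eta+\sum_{\alpha\ni o}(X_\alpha^{-1})_{2m,2m},
\]
and with $w_o$ as in \eqref{green}. The lower left element of the inverse of \eqref{block} is $\overline{w_o}/(a_ob_o+|w_o|^2)$, which gives the first formula in \eqref{green}.

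\end{document}
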